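# Capacity Limits of Delay-Constrained Unicast Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies a noiseless network with unit-delay edges in which one source streams messages to one destination, and each message must be decoded within $D$ slots. Coding is known to outperform routing in this setting, but the capacity has remained open. We show that the problem has a sharp threshold. For $D\le5$, a new genie-aided converse proves that routing achieves the capacity of every network, even when nonlinear and time-varying codes are allowed. For each fixed $D\ge6$, we construct from any integer polymatroid a network whose capacity reaches a prescribed value if and only if the polymatroid is a limit of entropy functions. The construction uses a relay that decodes the newer of two messages and helps to cancel it from the older one. It follows that, for $D\ge6$, linear codes are suboptimal over every finite field and the capacity is not given by a linear program. By a theorem of Yashfe, it is also undecidable whether a given rate is achievable.

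## I. Introduction

Classical network flow theory places no limit on the time that a bit spends in transit. The capacity of a single unicast session is then the minimum cut, and routing achieves it. Interactive video and remote control demand more, because late data is useless to them. This paper considers the capacity of a unicast stream under a hard deadline.

In the model of Wang and Chen [1], a new message reaches the source in every slot and must be decoded within $D$ slots. The best routing rate is the value of a linear program [2]. Wang and Chen found that coding can exceed this rate by a factor arbitrarily close to two, and they left the capacity open. The difficulty is a one-sided interference between messages. When a message is due, the destination knows all the older ones, but it may not yet be able to remove the newer ones.

The same asymmetry appears in the full-duplex cellular network of Shen, Farsani, and Yu [3]. There the uplink interferes with the downlink, while the uplink decoder knows the downlink message. They address it in two ways. A node that decodes the interfering message acts as a relay for its cancellation, and a sum-rate converse takes the messages in order and gives a nested genie to their decoders. Both ideas have analogues in streaming. A weighted genie bound gives the capacity for $D\le5$. A cancelling relay shows that one more slot makes the problem as hard as characterizing the limits of entropy functions.

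Earlier work on this model gives bounds or treats restricted codes. Chekuri *et al.* [4] bound the capacity by $8\log(D+1)$ times the routing rate, and Chen, Tian, and Wang [5] describe linear codes algebraically. To our knowledge, it was not known whether linear codes suffice, whether achievability of a rate is decidable, or at which deadline routing ceases to be optimal. In the positive direction the new cases are $D=4$ and $D=5$; we claim no novelty for shorter deadlines.

Without deadlines, hardness is known for networks with several messages. Linear codes can be insufficient [6], the capacity region encodes entropy functions [7], and solvability is undecidable [8], [9]. Kamath *et al.* [10] reduce multiple unicast to two sessions, and Fahim and Cadambe [11] extend this to one-sided interference. These two reductions and the cancellation example of [1] are the closest antecedents of our construction. Our networks have a single stream and a deadline of six, and our reduction holds for the vanishing-error capacity.

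Table I summarizes the results.

**Table I. Main Results**

| Deadline | Achievability | Converse | Capacity |
|---|---|---|---|
| $D\le5$ | Proposition 1 | Theorem 1 | Equal to the routing rate |
| $D\ge6$ | Proposition 2 | Proposition 3 | Theorem 2, Corollaries 1–3 |

The contributions are the following.

- *Converse:* We give a genie whose variables carry weights derived from the dual of the routing program. It is tight for every network when $D\le5$.
- *Achievability:* We give a relaying scheme with deadline six in which the cancellation signal is an arbitrary index code. Every code of full rate on the resulting network yields a solution of that index coding problem.
- *Hardness:* For each $D\ge6$, we derive the insufficiency of linear codes, the failure of linear programming formulas, and undecidability.

*Notation:* We write $[1:k]=\{1,\dots,k\}$, $M^i=(M_1,\dots,M_i)$, and $U_S=(U_j)_{j\in S}$. Logarithms are to base two.

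Section II defines the model. Section III treats $D\le5$, and Section IV treats $D\ge6$. Section V gives examples, and Section VI concludes.

## II. Delay-Constrained Network Model

### A. Codes and Capacity

A network is a finite simple directed graph with positive integer edge capacities $c_e$. It has a source $s$ with no incoming edges and a destination $d$ with no outgoing edges. The other nodes are relays. Cycles are allowed. Let $c_\Sigma=\sum_e c_e$.

A code with blocklength $n$ and horizon $T$ carries independent messages $M_1,\dots,M_T$, each uniform on a set $\mathcal M$. Its rate is $\frac1n\log|\mathcal M|$. In slot $t\in[1:T+D-1]$, edge $e$ carries a symbol $X_e[t]$ from an alphabet of size at most $2^{nc_e}$.

- A symbol sent by $s$ in slot $t$ is a function of the messages $M_i$ with $i\le t$.
- A symbol sent by a relay in slot $t$ is a function of everything it received before slot $t$.
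- The destination estimates $M_i$ from everything it receives through slot $i+D-1$.

A rate $R$ is achievable if, for every $T$, there is a sequence of codes with $n\to\infty$, rates tending to $R$, and error probabilities tending to zero. The achievable rates form a closed and bounded set, whose maximum is the capacity $C_D$.

The linear capacity $C_D^{\rm lin}$ is defined in the same way with vector spaces and linear maps over a finite field. The field may depend on the code, and the maps may vary with time.

*Remark 1:* Attach a path of $\ell$ edges in front of $s$, each of capacity greater than $C_D$, and make its first node the source. The new network has the same capacity and linear capacity at deadline $D+\ell$ as the old one has at deadline $D$. Indeed, the path can forward the messages. Conversely, whatever $s$ sends in slot $t+\ell$ is a function of $M^t$.

### B. Entropy Functions

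A polymatroid is a monotone submodular function $h$ on the subsets of a finite set, with $h(\emptyset)=0$. We call the elements of the set variables. For tuples of variables, let $h(X|Y)=h(X,Y)-h(Y)$. We say that $Y$ *determines* $X$ if $h(X|Y)=0$, and that tuples are *independent* if $h$ is additive over them. The usual Shannon inequalities apply.

Let $\Gamma_{\rm ent}$ consist of the limits of functions $H(\cdot)/\lambda$, where $H$ is the joint entropy function of finite random variables and $\lambda>0$. This is the closure of the set of entropy functions, and it is a convex cone [12]. Define $\Gamma_{\rm lin}$ likewise, using only linear functions of a uniform vector over a finite field. Below, $\Gamma$ denotes either set.

**Lemma 1.** *Let $h\in\Gamma$, and let $X,Y$ be tuples of its variables.*

*(a) Conditioning: $h(\cdot|X)\in\Gamma$.*

*(b) Binning: $h$ extends within $\Gamma$ by a variable $J$ such that $X$ determines $J$, $(Y,J)$ determines $X$, and $h(J)=h(X|Y)$. In particular, $J$ is independent of $Y$.*

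*(c) Padding: for any $\ell\ge h(X)$, $h$ extends within $\Gamma$ by a key $K$ and a variable $Z$ with $h(K)=h(Z)=\ell$. The key is independent of the tuple of all old variables, and any two of $X,K,Z$ determine the third.*

*Proof:* These operations are standard; see Appendix A. ∎

## III. Deadline of at Most Five Slots

### A. Achievability for Short Deadlines

Let $F_D$ be the largest total flow that can be placed on $s$–$d$ paths of at most $D$ edges without exceeding any capacity. By linear programming duality,

$$F_D=\min\sum_e c_ep_e, \tag{1}$$

where the minimum is over prices $p_e\in[0,1]$ under which every such path has total price at least one.

**Proposition 1** (see [1], [2])**.** *For every network, $F_D\le C_D^{\rm lin}\le C_D$.*

*Proof:* On a path with flow $x$, forward $\lfloor nx\rfloor$ bits of each message without waiting. ∎

### B. Converse for Short Deadlines

The sum-rate bound in [3] starts from $I(M_2;Y_3^N)+I(M_1;Y_2^N,Y_3^N|M_2)$. Its analogue for a stream is $\sum_i I(M_i;W_i|M^{i-1})$, where the genie $W_i$ includes what the decoder of $M_i$ sees. We average this expression over a nested family of genies.

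Given a polymatroid $h$ and nonnegative weights $w$ on its variables, define

$$W(\theta)=\{X:w(X)>\theta\},\qquad \hat h(w)=\int_0^\infty h(W(\theta))\,d\theta .$$

The function $\hat h$ is the Lovász extension of $h$. Part (a) below is a case of its known subadditivity [13].

**Lemma 2.** *(a) Raising the weight of every variable in a set $S$ by $\delta\ge0$ increases $\hat h$ by at most $\delta\,h(S)$.*

*(b) Raising the weight of one variable $X$ from $0$ to $b$ increases $\hat h$ by $\int_0^b h(X|W(\theta))\,d\theta$.*

*Proof:* Part (b) follows from the definition. In (a), the new level set is $W(\theta)\cup(S\cap W(\theta-\delta))$. By submodularity, its value is at most

$$h(W(\theta))+h(S\cap W(\theta-\delta))-h(S\cap W(\theta)).$$

Since $W(\theta)$ contains all variables when $\theta<0$, the last two terms together integrate to $\delta\,h(S)$. ∎

**Theorem 1.** *For every network and every $D\le5$, $C_D=F_D$.*

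*Proof:* The path in Remark 1 also preserves the routing rate, so it suffices to prove $C_5\le F_5$.

*Prices.* Fix optimal prices in (1). Treat any missing edge $(s,v)$, $(v,d)$, or $(s,d)$ as an edge of capacity zero and price one.

For a relay $v$ and $k\in[1:4]$, let $f_k(v)$ be the least price of an $s$–$v$ path with at most $k$ edges, truncated at one. It equals one if there is no such path. Put $f_5(v)=0$. Then

$$p_{sv}\ge f_1(v)\ge\dots\ge f_4(v)\ge1-p_{vd}. \tag{2}$$

Let $\mathcal E_0$ be the set of edges between relays. For $(u,v)\in\mathcal E_0$,

$$f_{k+1}(v)\le f_k(u)+p_{uv},\qquad k\in[1:3]. \tag{3}$$

*Variables.* Let $R$ be achievable, fix $T$, and take a code from the corresponding sequence. Let $h$ be the entropy function of its messages and symbols, divided by $n$. For a relay $v$, define:

- $S_v[t]$, everything $v$ has received through slot $t$;
- $A_v[t]=X_{(s,v)}[t]$ and $G_v[t]=(S_v[t-1],A_v[t])$;
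- $Y_v[t]=X_{(v,d)}[t+1]$, which is a function of $S_v[t]$.

Let $Y^t$ be everything $d$ receives through slot $t+1$. Thus $M_i$ is decoded from $Y^{i+3}$.

*Splitting each edge.* Let $\mathcal E_0(v)$ be the set of edges of $\mathcal E_0$ that enter $v$. Fix an order $\prec$ on it by nondecreasing price. For $e\in\mathcal E_0(v)$, put

$$m_e[t]=h\big(X_e[t]\;\big|\;G_v[t],Y_v[t],(X_{e'}[t])_{e'\prec e}\big)\in[0,c_e].$$

By Lemma 1(b), adjoin a bin index $J_e[t]$ of $X_e[t]$ relative to this conditioning, so that $h(J_e[t])=m_e[t]$. Recovering the incoming symbols in order shows that

$$\big(G_v[t],\,Y_v[t],\,(J_e[t])_{e\in\mathcal E_0(v)}\big)\ \text{ determines }\ S_v[t]. \tag{4}$$

For $\sigma>0$, let $X_v^{<\sigma}[t]$ and $X_v^{\ge\sigma}[t]$ be the symbols on the edges of $\mathcal E_0(v)$ with price below $\sigma$ and at least $\sigma$, respectively. Together with $G_v[t]$ they determine $Y_v[t]$. Omitting $[t]$, the chain rule gives

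$$
\begin{aligned}
h(Y_v|G_v,X_v^{<\sigma})&=h(X_v^{\ge\sigma}|G_v,X_v^{<\sigma})-h(X_v^{\ge\sigma}|G_v,Y_v,X_v^{<\sigma})\\
&\le\sum_{e\in\mathcal E_0(v):\,p_e\ge\sigma}(c_e-m_e).
\end{aligned}
$$

Therefore

$$\int_0^\infty h\big(Y_v[t]\,\big|\,G_v[t],X_v^{<\sigma}[t]\big)\,d\sigma\le\sum_{e\in\mathcal E_0(v)}p_e\,(c_e-m_e[t]). \tag{5}$$

*The genie.* For $i\in[1:T]$, define the weights

$$
\begin{aligned}
w_i(A_v[i+k-1])&=f_k(v), && k\in[1:4],\\
w_i(J_{(u,v)}[i+k])&=f_k(u)+p_{uv}, && k\in\{1,2\}.
\end{aligned}
$$

Every symbol in $Y^{i+3}$ has weight one, and all remaining variables have weight zero.

Let $h_i=h(\cdot|M^{i-1})$. The difference $\hat h_i(w_i)-\hat h_{i+1}(w_i)$ integrates the mutual information between $M_i$ and the level set of $w_i$, given $M^{i-1}$. The integrand is nonnegative. For $\theta<1$ the level set contains $Y^{i+3}$, so Fano's inequality makes the integrand at least $R-\epsilon_n$, where $\epsilon_n\to0$. Summing over $i$ and regrouping,

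$$T(R-\epsilon_n)\le\hat h_1(w_1)+\sum_{i=2}^T\big[\hat h_i(w_i)-\hat h_i(w_{i-1})\big]. \tag{6}$$

The weights in $w_1$ are at most two and involve only the first five slots, so $\hat h_1(w_1)\le10c_\Sigma$.

We bound each bracket by changing $w_{i-1}$ into $w_i$ in three steps. Throughout, we work with $h_i$ and write $W(\theta)$ for the current level set. The variables $A_v[i-1]$ and $J_e[i]$ are determined by $M^{i-1}$, so their weights can first be set to zero without eff. Moreover, given $M^{i-1}$, the symbol $A_u[i]$ determines $S_u[i]$, and hence every $J_{(u,v)}[i+1]$.

*Step 1: Source edges.* For each relay $u$, raise $A_u[i]$ and all the $J_{(u,v)}[i+1]$ together by $f_1(u)-f_2(u)$. By Lemma 2(a), this costs at most $c_{su}(f_1(u)-f_2(u))$.

Next, for $k=2,3,4$, raise $A_u[i+k-1]$ by $f_k(u)-f_{k+1}(u)$. All these variables now have their weights under $w_i$. By (2), the total cost is at most

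$$\sum_u c_{su}f_1(u)\le\sum_u c_{su}p_{su}. \tag{7}$$

*Step 2: Bin indices.* Let $\theta<f_2(u)$. By (2) and (3), $W(\theta)$ contains $A_u[i]$, $A_u[i+1]$, $Y_u[i+1]$, and $J_e[i+1]$ for all $e\in\mathcal E_0(u)$. By (4), it determines $S_u[i+1]$, and hence every $J_{(u,v)}[i+2]$.

Now raise each $J_{(u,v)}[i+2]$ from zero to $f_2(u)+p_{uv}$. By Lemma 2(b), only the levels above $f_2(u)$ contribute. The total cost is at most

$$\sum_{e\in\mathcal E_0}p_e\,m_e[i+2]. \tag{8}$$

After this step, a second use of (2)–(4) shows that $W(\theta)$ determines $S_u[i+2]$ whenever $\theta<f_3(u)$.

*Step 3: Destination edges.* Raise each $Y_v[i+3]$ from zero to one. By (2), the levels in $[f_4(v),1)$ cost at most $c_{vd}p_{vd}$.

For $\theta<f_4(v)$, put $\sigma=f_4(v)-\theta$. Then $W(\theta)$ determines $G_v[i+3]$. If $p_{uv}<\sigma$, then $f_3(u)>\theta$ by (3), so $W(\theta)$ also determines $X_{(u,v)}[i+3]$. The cost of these levels is therefore bounded by (5) with $t=i+3$.

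Finally, raise $X_{(s,d)}[i+4]$ to one, at cost at most $c_{sd}=c_{sd}p_{sd}$. The total cost of this step is at most

$$c_{sd}p_{sd}+\sum_v c_{vd}p_{vd}+\sum_{e\in\mathcal E_0}p_e\,(c_e-m_e[i+3]). \tag{9}$$

The weights now equal $w_i$. Adding (7)–(9) gives

$$\hat h_i(w_i)-\hat h_i(w_{i-1})\le F_5+\sum_{e\in\mathcal E_0}p_e\,(m_e[i+2]-m_e[i+3]).$$

The last sum telescopes in (6), so $T(R-\epsilon_n)\le(T-1)F_5+11c_\Sigma$. Let $n\to\infty$ and then $T\to\infty$. ∎

*Remark 2:* In one slot, an edge between relays can be the second hop of one message, the third hop of another, and the fourth hop of a third. Step 1 lets the first two uses share one charge, and the split into $m_e$ and $c_e-m_e$ pays for the last. At $D=6$ there is a fourth use, and the next section exploits it.

## IV. Deadline of Six or More Slots

We first embed index coding in a network with deadline six.

**Definition 1.** An *index instance* consists of positive integers $r_1,\dots,r_k,\beta$ and sets $N_j\subseteq[1:k]\setminus\{j\}$. It is *$\Gamma$-solvable* if some $h\in\Gamma$ on variables $U=(U_1,\dots,U_k)$ and $\Phi$ satisfies the following conditions.

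1. The $U_j$ are independent, and $h(U_j)=r_j$.
2. $U$ determines $\Phi$, and $h(\Phi)\le\beta$.
3. $(\Phi,U_{N_j})$ determines $U_j$ for every $j$.

Put $r=\sum_j r_j$. The associated acyclic network has nodes $s,d,o,o'$, together with $u_j,g_j,g_j',q_j$ for each $j$. Table II lists its links. A link of length three is a path with two private relays, each of whose edges has the stated capacity.

**Table II. Network and Coding Scheme in Round $t$**

| Link | Length | Capacity | Entered in slot | Content |
|---|---|---|---|---|
| $s\to g_j$ | 3 | $r_j$ | $t-1$ | $B_j[t]$ |
| $s\to u_j$ | 1 | $r_j$ | $t$ | $U_j[t]$ |
| $u_j\to g_j$ and $u_j\to o$ | 1 | $r_j$ | $t+1$ | $U_j[t]$ |
| $u_l\to q_j$, $l\in N_j$ | 3 | $r_l$ | $t+1$ | $U_l[t]$ |
| $g_j\to g_j'$ | 1 | $r_j$ | $t+2$ | $Z_j[t]=U_j[t]+B_j[t]$ |
| $o\to o'$ | 1 | $\beta$ | $t+2$ | $\Phi[t]$ |
| $g_j'\to q_j$ | 1 | $r_j$ | $t+3$ | $Z_j[t]$ |
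| $o'\to q_j$ | 1 | $\beta$ | $t+3$ | $\Phi[t]$ |
| $g_j'\to d$ | 3 | $r_j$ | $t+3$ | $Z_j[t]$ |
| $q_j\to d$ | 1 | $r_j$ | $t+4$ | $Q_j[t]=B_j[t]$ |

### A. Achievability for Deadline Six

Each message is split as $M_t=(U[t],B[t+1])$. Part of $M_t$ thus interferes with part of $M_{t-1}$ on the edges $g_j\to g_j'$. Node $o$ plays the role of the base-station in [3]: it learns the interfering part and supplies the signal that cancels it.

**Proposition 2.** *If the instance is $\Gamma_{\rm ent}$-solvable, then $C_6\ge2r$. If it is $\Gamma_{\rm lin}$-solvable, then $C_6^{\rm lin}\ge2r$. Time-invariant zero-error codes suffice.*

*Proof:* Fix $\epsilon>0$. Choose random variables $(U,\Phi)$ and $\lambda>0$ such that $H/\lambda$ is within $\epsilon$ of a solution on every subset.

In the general case we may assume rational probabilities. Let $N$ be a large multiple of their denominators, and let $\mathcal A$ be the set of length-$N$ sequences with the exact type of $U$. For each $\mathbf u\in\mathcal A$, fix $\boldsymbol\phi$ such that $(\mathbf u,\boldsymbol\phi)$ has the exact joint type. The standard bounds on type classes give the following.

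- $\log|\mathcal A|=NH(U)-o(N)$.
- $\mathbf u_j$ and $\boldsymbol\phi$ have binary labels of lengths $\lceil NH(U_j)\rceil$ and $\lceil NH(\Phi)\rceil$.
- Given $(\boldsymbol\phi,\mathbf u_{N_j})$, there are at most $2^{NH(U_j|\Phi,U_{N_j})}\le2^{2N\lambda\epsilon}$ candidates for $\mathbf u_j$.

Let $\varphi(\mathbf u)$ consist of the label of $\boldsymbol\phi$ and, for each $j$, the index of $\mathbf u_j$ among its candidates. Then $\mathbf u_j$ is a function of $(\varphi(\mathbf u),\mathbf u_{N_j})$ throughout $\mathcal A$.

In the linear case, take $N$ independent copies and let $\mathcal A$ be the range of $U$. Choose $\boldsymbol\phi$ through a linear right inverse of $U$, and use coordinates in the ranges as labels. The candidates form a coset, so their index can be taken linear. The same size bounds hold.

Set $n=\lceil N\lambda(1+(2k+2)\epsilon)\rceil$. Since $r_j,\beta\ge1$, for large $N$ the label of $\mathbf u_j$ fits in $nr_j$ bits and $\varphi$ fits in $n\beta$ bits.

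Let $U[t]$ be uniform on $\mathcal A$, written in labels, and let $B_j[t+1]$ be uniform on the vector space of labels for $\mathbf u_j$. Take $B[1]$ and $U[T+1]$ to be constants, equal to zero in the linear case. Transmit as in Table II, with $\Phi[t]=\varphi(U[t])$.

Node $q_j$ recovers $U_j[t]$, subtracts it from $Z_j[t]$, and forwards $B_j[t]$. By the end of slot $t+5$, the destination holds $B[t]$, $B[t+1]$, and $Z[t]$. It thus recovers $M_t$ on time.

The rate is at most $2r$ and at least $2(r-\epsilon)/(1+(2k+2)\epsilon)-o(1)$. Let $N\to\infty$ and $\epsilon\to0$. ∎

### B. Converse for Deadline Six

We use the following form of the familiar butterfly argument, variants of which appear in [7], [10], [14].

**Lemma 3.** *In a polymatroid, suppose that*

1. *$B$ is independent of $(X,Y)$;*
2. *$K$ is determined by $B$, and also by $(Y,Z)$;*
3. *$h(Z)\le h(K)$, and $(Z,B)$ determines $X$.*

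*Then $Y$ determines $X$.*

*Proof:* We have $h(Z|K,Y)=h(Z|Y)-h(K|Y)\le h(Z)-h(K)\le0$. Hence $(B,Y)$ determines $Z$, and therefore $X$. By independence, $h(X|Y)=h(X|Y,B)=0$. ∎

**Proposition 3.** *The network in Table II has $C_6\le2r$. If $C_6=2r$, the instance is $\Gamma_{\rm ent}$-solvable. If $C_6^{\rm lin}=2r$, it is $\Gamma_{\rm lin}$-solvable.*

*Proof:* Consider any code with $T=2$. Let $U_j[t]$, $B_j[t]$, $Z_j[t]$, $\Phi[t]$, and $Q_j[t]$ now denote whatever it sends into the links $s\to u_j$, $s\to g_j$, $g_j\to g_j'$, $o\to o'$, and $q_j\to d$, in the slots of Table II. The link lengths impose the following dependencies.

- $Z_j[t]$ is a function of $U_j$ and $B_j$ in rounds up to $t$.
- $\Phi[t]$ is a function of $U$ in rounds up to $t$.
- $Q_j[t]$ is a function of $Z_j$, $\Phi$, and $U_{N_j}$ in rounds up to $t$.
- What $d$ receives through slot $t+5$ is a function of $Z$ in rounds up to $t$ and $Q$ in rounds up to $t+1$.

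The symbols of rounds $t\le0$ are constant, and so is $B[1]$. Thus $A=U[1]$ determines all of round one. We omit the index of round two and write $Q'=Q[3]$.

Take a sequence of codes achieving $R$, and let $h\in\Gamma$ be a subsequential limit of $H/n$. By Fano's inequality, $(A,Q)$ determines $M_1$, and $(A,Q,Z,Q')$ determines $(M_1,M_2)$. The first fact gives $R\le2r$.

Suppose that $R=2r$. Then $h(A,Q,Z,Q')\ge4r$, so all components of $A,Q,Z,Q'$ are independent and fill their links. Since $(A,U,B)$ determines $(A,Q,Z)$, the components of $A,U,B$ are also independent and fill their links.

The pair $(A,B)$ is sent in slot one, so $M_1$ determines it. Since

$$h(A,B)=h(M_1)=h(A,Q)=2r,$$

the three tuples $(A,B)$, $M_1$, and $(A,Q)$ determine one another.

Now pass to $h'=h(\cdot|A)$, which lies in $\Gamma$ by Lemma 1(a). Conditions 1 and 2 of Definition 1 hold for $h'$. Moreover, $B$ is independent of $(U,\Phi)$, and $B$ and $Q$ determine each other. Hence $h'(Z_j|B)=h'(Z_j|Q)=r_j$, and

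$$h'(U_j|Z_j,B)=h'(U_j|B)-h'(Z_j|B)=0 .$$

Apply Lemma 3 with $X=U_j$, $Y=(\Phi,U_{N_j})$, $Z=Z_j$, and $K=Q_j$. This gives Condition 3. ∎

*Remark 3:* The argument does not depend on the start of the stream. It applies to any two consecutive messages after conditioning on all earlier ones.

### C. Hardness of the Capacity

Call a polymatroid $\rho$ on $[1:m]$ *loopless* if $\rho(\{i\})>0$ for all $i$.

**Lemma 4.** *From a loopless integer polymatroid $\rho$ one can compute an index instance that, for either choice of $\Gamma$, is $\Gamma$-solvable if and only if $\rho\in\Gamma$. The number $k$ and the sets $N_j$ depend only on $m$, while the $r_j$ and $\beta$ are linear in $\rho$.*

*Proof:* We combine known gadgets and verify them for limits of entropy functions. The complete argument is in Appendix B. ∎

**Theorem 2.** *Fix $D\ge6$. From a loopless integer polymatroid $\rho$ on $[1:m]$ one can compute an acyclic network and an integer $R$ such that $C_D\le R$ and*

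$$C_D=R\iff\rho\in\Gamma_{\rm ent},\qquad C_D^{\rm lin}=R\iff\rho\in\Gamma_{\rm lin}.$$

*The graph depends only on $m$ and $D$. The capacities and $R$ are linear in $\rho$.*

*Proof:* Combine Lemma 4 with Propositions 2 and 3, and take $R=2r$. For $D>6$, apply Remark 1 with a path of $D-6$ edges of capacity $2R$. ∎

**Corollary 1 (Linear Codes).** *For every $D\ge6$, some acyclic network has $C_D^{\rm lin}<C_D$.*

*Proof:* Linear variables over any field satisfy Ingleton's inequality [15],

$$I(X_1;X_2)\le I(X_1;X_2|X_3)+I(X_1;X_2|X_4)+I(X_3;X_4),$$

so it holds on $\Gamma_{\rm lin}$. A known violation [16] takes $X_3,X_4$ to be independent fair bits, with $X_1$ their minimum and $X_2$ their maximum. The right side is then zero and the left side is positive.

On four variables, the convex cone $\Gamma_{\rm ent}$ has nonempty interior, because it contains the fifteen linearly independent functions $S\mapsto\mathbf 1\{S\cap S'\ne\emptyset\}$ with $S'\ne\emptyset$. It therefore has a rational interior point that violates the inequality. Apply Theorem 2 to an integer multiple of this point. ∎

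**Corollary 2 (Linear Programs).** *For every $D\ge6$, there is a fixed acyclic graph on which $C_D$ is not the minimum of finitely many linear functions of the edge capacities.*

*Proof:* Take the graph for $m=4$, and suppose that such a formula exists. By Theorem 2, some polyhedral cone $\mathcal P$ of polymatroids then has the same loopless rational points as $\Gamma_{\rm ent}$.

A closed convex cone of polymatroids with nonempty interior is the closure of its rational interior points, and these are loopless. This gives $\Gamma_{\rm ent}\subseteq\mathcal P$. Then $\mathcal P$ also has nonempty interior, so $\mathcal P\subseteq\Gamma_{\rm ent}$. But Matúš [17] proved that $\Gamma_{\rm ent}$ on four variables is not polyhedral. ∎

**Corollary 3 (Undecidability).** *Fix $D\ge6$. No algorithm decides, from an acyclic network and an integer $R$, whether $C_D\ge R$.*

*Proof:* Yashfe [18] proved that no algorithm decides, from $m$ and an integer-valued function on the subsets of $[1:m]$, whether that function lies in the closure of the set of entropy functions.

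Given such a function, reject it if it is not a polymatroid, and accept it if it is zero. Otherwise delete the elements of rank zero, which does not affect membership, and apply Theorem 2. ∎

*Remark 4:* Corollary 3 concerns exact comparison with a given rate. It leaves open whether $C_D$ can be computed to any prescribed accuracy. No other result in this paper depends on [18].

## V. Numerical Examples

### A. Short Deadline Case

Connect three stages in series. Each stage consists of a direct edge in parallel with a two-edge path, and all capacities are one.

At $D=4$, a timely path must use at least two direct edges, so price $1/2$ on each direct edge is feasible in (1). Flow $1/2$ on each of the three paths with exactly two direct edges matches this bound. Theorem 1 gives $C_4=3/2$, although at least two edges must be removed to block all timely paths.

### B. Deadline Six Case

Take $k=r_1=\beta=1$ and $N_1=\emptyset$ in Table II. The scheme then reduces to a single cancellation, as in [1], and $C_6=2$.

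Every path with at most six edges uses at least two of $(s,u_1)$, $(g_1,g_1')$, and $(q_1,d)$. Flow $1/2$ on each of the three paths that use exactly two is feasible, so $F_6=3/2$. At $D=5$, every timely path uses $(s,u_1)$. At $D=7$, there are two edge-disjoint timely paths, which meet the source cut. The resulting values are as follows.

| $D$ | 5 | 6 | 7 |
|---|---|---|---|
| Routing rate $F_D$ | 1 | 3/2 | 2 |
| Capacity $C_D$ | 1 | 2 | 2 |

## VI. Conclusion

The capacity problem for a single stream changes character between deadlines five and six. Up to five slots, a weighted version of the ordered genie bound shows that routing is optimal in every network. From six slots on, a relay has time to decode a newer message and help cancel it from an older one. This suffices to encode membership in the closure of the entropy cone, so linear codes and linear programs fail, and exact achievability is undecidable.

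## Appendix A: Proof of Lemma 1

Approximate $h$ by functions $H/\lambda$. We perform each operation on $N$ independent copies of the underlying random variables and divide entropies by $N\lambda$. The resulting functions are bounded. We may therefore take subsequential limits, first as $N\to\infty$ and then along the approximation.

(a) The function $H(\cdot|X)$ is a convex combination of entropy functions, so it lies in $\Gamma_{\rm ent}$. In the linear case, restrict the underlying vector to the kernel of $X$.

(b) The Slepian–Wolf theorem [19] and Fano's inequality give a function $J$ of $X^N$ with $H(J)=NH(X|Y)+o(N)$ and $H(X^N|Y^N,J)=o(N)$. In the linear case, take a minimal set of coordinates of $X$ that determines $X$ together with $Y$. Independence follows from $h(J|Y)=h(X|Y)=h(J)$.

(c) Encode $X^N$ into a vector space of $N\max\{\lambda\ell,H(X)\}+o(N)$ bits, with equivocation $o(N)$. In the linear case use a linear embedding. Let $K$ be an independent uniform vector in that space, and let $Z$ be the sum of $K$ and the encoding. ∎

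Taking $X$ empty in (c) adjoins an independent variable of any prescribed entropy.

## Appendix B: Proof of Lemma 4

A *system* is a finite list of variables with positive integer sizes. Some variables are sources, and each of the others has a set of parents earlier in the list. There are also demands $Y\to V$, where $V$ is a source and $Y$ is a tuple of other variables.

A *solution* is a function $h\in\Gamma$ with three properties. The sources are independent, with entropies equal to their sizes. Every other variable is determined by its parents and has entropy at most its size. For each demand $Y\to V$, the tuple $Y$ determines $V$.

### A. From a Polymatroid to a System

This step adapts the construction of Chan and Grant [7]. Put $L=2\rho([1:m])$ and $\rho_i=\rho(\{i\})$. The sources are $W$, of size $L$, and $K_i$, of size $\rho_i$. For each $i$ and each nonempty $S\subseteq[1:m]$, add:

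- $X_i$, of size $\rho_i$, with parent $W$;
- $Z_i$, of size $\rho_i$, with parents $X_i,K_i$;
- $E_S$, of size $\rho(S)$, with parents $X_S$;
- $\bar E_S$, of size $L-\rho(S)$, with parent $W$.

The demands are

$$(E_S,\bar E_S)\to W,\qquad (Z_i,K_i,\bar E_{\{i\}})\to W,\qquad (Z_i,E_S)\to K_i\quad(i\in S).$$

Suppose that $\rho\in\Gamma$, with variables $X_1,\dots,X_m$. Let $W$ consist of these variables and an independent one of entropy $L/2$. Let $E_S=X_S$, and obtain $\bar E_S$ by binning $W$ relative to $X_S$. Obtain $(K_i,Z_i)$ by padding $X_i$ with $\ell=\rho_i$. By Lemma 1, this is a solution.

Conversely, take a solution. The first demand forces $h(E_S)=\rho(S)$. The second gives

$$L=h(W|K_i)\le h(Z_i|K_i)+L-\rho_i,$$

and hence $h(X_i|Z_i,K_i)=h(X_i|K_i)-h(Z_i|K_i)\le0$.

By the third demand, Lemma 3 applies with $X=X_i$, $Y=E_S$, $Z=Z_i$, and $B=K=K_i$. Thus $E_S$ determines every $X_i$ with $i\in S$. It follows that $h(X_S)=h(E_S)=\rho(S)$, so $\rho\in\Gamma$.

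### B. One Demand per Source

This step uses the butterfly idea of Dougherty and Zeger [14]. Let $V$ be a source of size $\ell$, with demands $Y_1\to V,\dots,Y_a\to V$. Add sources $B_1,\dots,B_a$ and variables $P_1,\dots,P_a$, all of size $\ell$. The parents of $P_1$ are $V,B_1$. For $l>1$, the parents of $P_l$ are $P_{l-1},B_{l-1},B_l$. Replace the demands for $V$ by

$$(P_l,Y_l)\to B_l\quad(l\in[1:a]),\qquad (P_a,B_a)\to V .$$

Do this for every source of the original system. Each source now has exactly one demand.

An old solution extends to a new one by padding $V$ once for each $l$, which produces $(B_l,P_l)$.

Conversely, take a new solution and let $B=(B_1,\dots,B_a)$. The old variables are determined by the old sources, so they are independent of $B$. Also, $(P_l,B)$ determines $P_a$ and hence $V$. Lemma 3, with $X=V$, $Y=Y_l$, $Z=P_l$, and $K=B_l$, restores the old demand $Y_l\to V$.

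### C. From a System to an Index Instance

This step follows the correspondence among network codes, guessing games, and index codes [20], [21]. List all the variables as $V_1,\dots,V_k$, with sizes $r_1,\dots,r_k$. If $V_j$ is not a source, let $N_j$ index its parents. If it is a source, let $N_j$ index the tuple in its unique demand. Let $r_0$ be the total size of the sources, and put $\beta=r-r_0\ge1$.

Suppose that $h$ solves the index instance, and let $h'=h(\cdot|\Phi)$. Under $h'$, each $U_j$ has entropy at most $r_j$ and is determined by $U_{N_j}$. Furthermore, $h'(U)\ge r-\beta=r_0$. The variables indexed by sources determine all the others, so they must be independent with full entropies. Thus $V_j=U_j$ solves the system under $h'$.

Conversely, take a solution of the system. Pad each $V_j$ with $\ell=r_j$, calling the key $U_j$ and the padded variable $\Phi_j$. Let $\Phi=(\Phi_1,\dots,\Phi_k)$. Then

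$$h(\Phi|U)=h(V_1,\dots,V_k)=r_0 .$$

Bin $\Phi$ relative to $U$, obtaining $J$, and let $h'=h(\cdot|J)$.

Since $J$ is independent of $U$, Condition 1 of Definition 1 holds for $h'$. Condition 2 holds because $(U,J)$ determines $\Phi$ and $h'(\Phi)=h(\Phi)-r_0\le\beta$. Finally, $(\Phi,U_{N_j})$ determines $V_{N_j}$, then $V_j$, and then $U_j$. This is Condition 3.

All sizes above are linear in $\rho$, and the parents and demands depend only on $m$. ∎
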